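\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}

\title[A Short Proof of the Hoshino--Kato--Miyachi Theorem]
{On $t$-structures Induced by Compact Generators: \\
A Short Proof of the Hoshino--Kato--Miyachi Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a compact generator without positive self-extensions in a triangulated
category with direct sums. Hoshino, Kato and Miyachi proved that $C$ determines a
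$t$-structure whose core is a module category. We give a short, self-contained proof.
First, we realize any quotient of the module $\Hom(C,X)$ by attaching cells to $X$.
Second, we obtain the whole theorem by applying this construction to cones and direct sums.
The proof uses no inverse limits, no general theory of $t$-structures, no
characterization of module categories and no octahedral axiom.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction} \label{s0}

A $t$-structure, in the sense of Beilinson, Bernstein and Deligne (\cite{BBD}), singles out
an abelian category, its core, inside a triangulated category. Hoshino, Kato and Miyachi
showed that a compact generator $C$ with $\Hom(C,C[n])=0$ for $n>0$ gives rise to a
non-degenerate $t$-structure whose core is equivalent to the category of
$\End(C)^{\mathrm{op}}$-modules (\cite{HKM}, Theorem 1.3). They applied this to complexes of
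term length two and their torsion theories, and the result has since become a basic tool of
silting theory. Their proof constructs truncations as homotopy colimits and establishes a
universal property for them by an inverse limit computation. It then invokes \cite{BBD} to
make the core abelian, and compares presentations in the core with presentations of modules.

The theorem has been generalized by several authors (e.g.\ \cite{BR}, Chapter III;
\cite{Bo}, Section 4.5; \cite{AI}, Section 4; \cite{NSZ}; \cite{PV}).
The shortest route to it that we have found in the literature rests on three general results.
Compact objects generate a $t$-structure (\cite{AJS}, Theorem A.1), whose aisle must then be
identified. The core of a $t$-structure is abelian (\cite{BBD}, Theorem 1.3.6). Finally, one
checks that a truncation of $C$ is a small projective generator of the core
(cf.\ \cite{PV}, Proposition 4.3) and applies the Gabriel--Mitchell theorem
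(see \cite{NSZ}, Section 2).

In this paper, we replace all of this by one construction. Given an object $X$ and a submodule
$N$ of $\Hom(C,X)$, we kill $N$ together with all the cohomology of negative degree, and call
the result $X/N$. We need to know only the cohomology of $X/N$, and no universal property.
Taking $N=0$ gives truncations, and taking $N$ to be a module of relations realizes any module.
To show that a morphism vanishes we apply the construction to its cone, and to realize a
module homomorphism $\varphi$ we take for $N$ the graph of $-\varphi$.

The ingredients are classical. The construction is the topologists' killing of homotopy groups,
carried out with the homotopy colimits of \cite{BN} and \cite{Ne}, and for $N=0$ it is
\cite{HKM}, Proposition 1.1 (i). The device of enlarging an object until a given morphism into
it becomes invertible comes from Brown's proof of his representability theorem (\cite{Br}).
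Our contribution is the observation that, once an arbitrary $N$ is allowed, this device yields
both the orthogonality axiom and the equivalence with modules. We have not seen the theorem
proved in this way.

In Section \ref{s1}, we construct $X/N$ (Proposition \ref{prop1.2}).
In Section \ref{s2}, we compute the morphisms from $\T^{\leq 0}(C)$ to $\T^{\geq 0}(C)$
(Proposition \ref{prop2.1}) and deduce the theorem in its original generality
(Theorem \ref{thm2.4}). The proofs use no result from the works cited above.

\section{Quotients by Submodules} \label{s1}

Throughout, $\T$ is a triangulated category having all set-indexed direct sums, and $C$ is an
object of $\T$ with the following properties.
\begin{enumerate}
\rmitem{C1} $C$ is compact, that is, $\Hom_{\T}(C,-)$ preserves direct sums.
\rmitem{C2} $\Hom_{\T}(C,C[i])=0$ for all $i>0$.
\rmitem{C3} The shifts of $C$ form a generating set, that is, $X=0$ if
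$\Hom_{\T}(C,X[i])=0$ for all $i\in\mathbb{Z}$.
\end{enumerate}
We put $B=\End_{\T}(C)^{\mathrm{op}}$ and write $\Mod B$ for the category of left $B$-modules.
The functors
\[
H^i=\Hom_{\T}(C,(-)[i]) : \T\to\Mod B
\]
preserve direct sums and turn distinguished triangles into long exact sequences, and $H^0(C)=B$.
Let $\T^{\leq n}(C)$ (resp., $\T^{\geq n}(C)$) be the full subcategory of those $X$ with
$H^i(X)=0$ for all $i>n$ (resp., $i<n$), and let
$\T^0(C)=\T^{\leq 0}(C)\cap\T^{\geq 0}(C)$. We write $X^{(I)}$ for the direct sum of copies of
$X$ indexed by a set $I$.

\begin{lem} \label{lem1.1}
Let $v$ be a morphism between objects of $\T^{\geq 0}(C)$. If $H^i(v)$ is bijective for all
$i\geq 0$, then $v$ is an isomorphism.
\end{lem}

\begin{proof}
For $i<0$, $H^i(v)$ is a map between zero modules. Hence every $H^i$ vanishes on the cone of
$v$, and this cone is zero by (C3).
\end{proof}

\begin{prop} \label{prop1.2}
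For any $X\in\T$ and any submodule $N\subset H^0(X)$, there exist an object
$X/N\in\T^{\geq 0}(C)$ and a morphism $q:X\to X/N$ such that
\begin{enumerate}
\rmitem{i} $H^0(q)$ is surjective with kernel $N$,
\rmitem{ii} $H^i(q)$ is bijective for all $i>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Step 1: Let
\[
p:P=C^{(N)}\oplus\bigoplus_{j<0}C[-j]^{(H^j(X))}\longrightarrow X
\]
be the morphism whose component at $x\in N$ is $x$, and whose component at $x\in H^j(X)$ is
$x[-j]$. By (C2), $H^i(C[-j])=0$ for $i>j$. Hence $H^i(P)=0$ for $i>0$, and the image of
$H^0(p)$ is $N$. By construction, $H^i(p)$ is surjective for $i<0$. Take a distinguished triangle
$P\xrightarrow{p}X\xrightarrow{u_0}X_1\to$. Its long exact sequence shows that $u_0$ satisfies
(i) and (ii), and that $H^i(u_0)=0$ for $i<0$.

Step 2: Repeating Step 1 with the zero submodule, we get a sequence
\[
X=X_0\xrightarrow{u_0}X_1\xrightarrow{u_1}X_2\xrightarrow{u_2}\cdots
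\]
in which, for $n\geq 1$, $H^i(u_n)$ is zero for $i<0$ and bijective for $i\geq 0$.
Define $X/N$ by a distinguished triangle
\[
\bigoplus_{n\geq 0}X_n\xrightarrow{\ \sigma\ }\bigoplus_{n\geq 0}X_n\longrightarrow X/N
\longrightarrow ,
\]
where $\sigma\iota_n=\iota_n-\iota_{n+1}u_n$ for the canonical injections $\iota_n$. Let $q$ be
the restriction of the second morphism to $X_0$. As an endomorphism of $\bigoplus_nH^i(X_n)$,
each $H^i(\sigma)$ is injective, since it leaves the first nonzero coordinate of an element
unchanged. Therefore
\[
H^i(X/N)\cong\operatorname{Cok}H^i(\sigma)=\varinjlim H^i(X_n),
\]
and $H^i(q)$ is the canonical map from $H^i(X_0)$. This direct limit is zero for $i<0$. For
$i\geq 0$ it is $H^i(X_1)$, and $H^i(q)$ is identified with $H^i(u_0)$.
\end{proof}

For each pair $(X,N)$ we use one such morphism $q$; the choice will not matter.

\begin{cor} \label{cor1.3}
For any $X\in\T$, there is a distinguished triangle $X'\to X\xrightarrow{q}X/0\to$ with
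$H^i(X')\cong H^i(X)$ for $i<0$ and $H^i(X')=0$ for $i\geq 0$.
\end{cor}

\begin{proof}
Complete $q$ to a distinguished triangle. Every $H^i(q)$ is surjective, so
$H^i(X')\cong\operatorname{Ker}H^i(q)$ for all $i$.
\end{proof}

\section{The $t$-structure and Its Core} \label{s2}

In this section, we keep the assumptions and notation of Section \ref{s1}.

\begin{prop} \label{prop2.1}
For any $X\in\T^{\leq 0}(C)$ and $Y\in\T^{\geq 0}(C)$, the map
\[
H^0:\Hom_{\T}(X,Y)\to\Hom_B(H^0(X),H^0(Y))
\]
is bijective.
\end{prop}

\begin{proof}
Let $f:X\to Y$ satisfy $H^0(f)=0$, and take a distinguished triangle
$X\xrightarrow{f}Y\xrightarrow{u}Z\to$. For $i\geq 0$ we have $H^i(f)=0$ and $H^{i+1}(X)=0$, so
that $H^i(u)$ is bijective. By Lemma \ref{lem1.1}, the composite
\[
Y\xrightarrow{u}Z\xrightarrow{q}Z/0
\]
is an isomorphism. Since $uf=0$, we get $f=0$.

Next, let $\varphi:H^0(X)\to H^0(Y)$ be a homomorphism. The submodule
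$N=\{(x,-\varphi(x)):x\in H^0(X)\}$ of $H^0(X\oplus Y)$ is a complement of $H^0(Y)$. Write
\[
q=(a,b):X\oplus Y\to(X\oplus Y)/N .
\]
Then $H^0(b)$ is bijective by the choice of $N$, and $H^i(b)$ is bijective for $i>0$ because
$H^i(X)=0$. By Lemma \ref{lem1.1}, $b$ is an isomorphism. As $H^0(q)$ vanishes on $N$, we have
$H^0(a)=H^0(b)\varphi$, that is, $\varphi=H^0(b^{-1}a)$.
\end{proof}

\begin{defn}[\cite{BBD}, 1.3] \label{dfn2.2}
Let $\T^{\leq 0}$, $\T^{\geq 0}$ be full subcategories of $\T$, and write
$\T^{\leq n}=\T^{\leq 0}[-n]$, $\T^{\geq n}=\T^{\geq 0}[-n]$. They form a $t$-structure if
\begin{enumerate}
\rmitem{i} every morphism from an object of $\T^{\leq 0}$ to an object of $\T^{\geq 1}$ is zero;
\rmitem{ii} $\T^{\leq 0}\subset\T^{\leq 1}$ and $\T^{\geq 1}\subset\T^{\geq 0}$;
\rmitem{iii} every $X\in\T$ fits into a distinguished triangle $U\to X\to V\to$ with
$U\in\T^{\leq 0}$ and $V\in\T^{\geq 1}$.
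\end{enumerate}
It is non-degenerate if $\bigcap_n\T^{\leq n}$ and $\bigcap_n\T^{\geq n}$ contain only zero objects.
\end{defn}

\begin{defn}[\cite{BBD}, 1.2; \cite{HKM}, Section 1] \label{dfn2.3}
Let $\mathcal{C}$ be a full additive subcategory of $\T$. A morphism in $\mathcal{C}$ is
admissible if its cone $S$ fits into a distinguished triangle $K[1]\to S\to Q\to$ with
$K,Q\in\mathcal{C}$. We say that $\mathcal{C}$ is admissible abelian if all its morphisms are
admissible and $\Hom_{\T}(X,Y[n])=0$ for all $X,Y\in\mathcal{C}$ and $n<0$.
\end{defn}

\begin{thm}[\cite{HKM}, Theorem 1.3] \label{thm2.4}
Under the assumptions \textup{(C1)--(C3)}, the following hold.
\begin{enumerate}
\rmitem{1} $\T^{\leq 0}(C)$ and $\T^{\geq 0}(C)$ form a non-degenerate $t$-structure on $\T$.
\rmitem{2} Its core $\T^0(C)$ is an admissible abelian subcategory of $\T$.
\rmitem{3} $H^0=\Hom_{\T}(C,-)$ restricts to an equivalence $\T^0(C)\to\Mod B$.
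\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $\T^{\leq n}(C)=\T^{\leq 0}(C)[-n]$ and $\T^{\geq n}(C)=\T^{\geq 0}(C)[-n]$, so
condition (ii) of Definition \ref{dfn2.2} is clear. Condition (i) is the case $H^0(Y)=0$ of
Proposition \ref{prop2.1}. For (iii), apply Corollary \ref{cor1.3} to $X[1]$ and shift back.
Non-degeneracy follows from (C3).

(2) The vanishing of $\Hom_{\T}(X,Y[n])$ for $n<0$ follows from (1). If $S$ is the cone of a
morphism in $\T^0(C)$, then $H^i(S)=0$ for $i\neq -1,0$. Hence the triangle
$S'\to S\to S/0\to$ of Corollary \ref{cor1.3} has $S'[-1]\in\T^0(C)$ and $S/0\in\T^0(C)$.

(3) The functor is fully faithful by Proposition \ref{prop2.1}. Any $B$-module is isomorphic to
$B^{(I)}/N$ for some set $I$ and some submodule $N$ of $B^{(I)}=H^0(C^{(I)})$. Since
$C^{(I)}\in\T^{\leq 0}(C)$, Proposition \ref{prop1.2} gives $C^{(I)}/N\in\T^0(C)$ and
$H^0(C^{(I)}/N)\cong B^{(I)}/N$.
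\end{proof}

\begin{rem} \label{rem2.5}
By \textup{(3)}, $\T^0(C)$ is an abelian category, with no appeal to \cite{BBD}. One also sees
directly that each short exact sequence $0\to X\xrightarrow{f}Y\xrightarrow{g}Z\to 0$ in it comes
from a distinguished triangle. Indeed, the cone $S$ of $f$ lies in $\T^0(C)$ and has
$H^0(S)\cong\operatorname{Cok}H^0(f)$. So $g$ factors through a morphism $S\to Z$, which is an
isomorphism by Lemma \ref{lem1.1}.
\end{rem}

\begin{rem} \label{rem2.6}
The octahedral axiom has not been used. Thus Theorem \ref{thm2.4} holds in any category with
direct sums satisfying only Verdier's axioms \textup{(TR1)--(TR3)}. In general these axioms do not
imply the octahedral axiom \textup{(\cite{CILLSZ})}.
\end{rem}

\end{document}
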